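\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\CM}{CM}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}

\title[Equivariant CM minimization via the Bergman kernel]{Equivariant CM minimization via the Bergman kernel}
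\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Frey's theorem that an extremal filling of an equivariant family of polarized varieties minimizes the CM degree up to twisting, including the case of equality.
We perturb the scalar curvature of the extremal metric by a bump function and apply the Bergman kernel expansion to the perturbed metric.
This removes the need for extremal metrics on blowups, asymptotic Chow stability and Okounkov bodies.
\end{abstract}

\maketitle

\section{Introduction}

For a class of polarized varieties to have a separated moduli space, a family over the punctured disk should have no more than one limit in the class.
One way to prove such uniqueness is to show that the preferred filling is the only minimizer of a numerical invariant.
The \emph{CM minimization conjecture} of Wang, Odaka and Wang--Xu \cite{Wan12,Oda13,WX14} proposes the degree of the CM line bundle as this invariant for K-stability.

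For Fano varieties the conjecture was proved by Blum--Xu \cite{BX19}.
Hattori \cite{Hat24} proved it when the special fiber is a constant scalar curvature K\"ahler (cscK) manifold with discrete automorphism group, and Frey \cite{Fre25} proved an equivariant version for all extremal manifolds.
The purpose of this paper is to give a simpler proof of Frey's theorem.

\subsection{Main results}

Fix a discrete valuation ring $R$ with residue field $\C$, fraction field $K$ and uniformizer $t$.
Let $(X,L)$ be a polarized $K$-variety and let $T$ be a split torus in $\Aut_K(X,L)$.

\begin{theorem}[{\cite[Theorem 1.2]{Fre25}}]\label{thm:main}
Let $(\X,\cL)$ and $(\X',\cL')$ be two $T$-equivariant models of $(X,L)$.
Suppose that $\X_0$ is smooth, that $c_1(\cL_0)$ contains an extremal metric, and that $T$ specializes to a maximal torus of $\Aut(\X_0,\cL_0)$.
Then the rational one-parameter subgroup $\xi$ of $T$ given by Lemma \ref{lem:xi} satisfies
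\[
 \CM(\X_\xi,\cL_\xi)\le \CM(\X',\cL').
\]
Equality holds if and only if $(\X',\cL')$ is isomorphic to the twist $(\X_\beta,\cL_\beta)$ by some one-parameter subgroup $\beta$ of $T$.
\end{theorem}

Our $\xi$ is the orthogonal projection specified in \cite[Remark 4.8]{Fre25}, so we recover the explicit form of the theorem.
For a product model $(\X,\cL)$ over $\C[\![t]\!]$, it is the relative arc K-polystability of extremal manifolds \cite[Corollary 1.4]{Fre25}.
In the cscK case the twist can be dropped:

\begin{corollary}[{\cite[Corollary 1.3]{Fre25}}]\label{cor:main}
If moreover $c_1(\cL_0)$ contains a cscK metric, then $\CM(\X,\cL)\le\CM(\X',\cL')$, with the same case of equality.
\end{corollary}

The proof in \cite{Fre25} follows the blowup method of Stoppa and Sz\'ekelyhidi \cite{Sto09,SS11,Sze15}.
It finds a destabilizing point by an equivariant form of Boucksom's theorem on graded linear series, and expands Chow weights on the blowup using Okounkov bodies.
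It then applies the gluing theorem of Arezzo--Pacard--Singer \cite{APS11} and the relative asymptotic Chow stability of extremal manifolds \cite{Sey17}.
Frey later extended Donaldson's lower bound on the Calabi functional \cite{Don05} to models \cite{Fre26}.
That argument avoids blowups and gives the non-strict inequality in the cscK case.

We use none of these results.
Our analytic inputs are the first two terms of the Bergman kernel expansion, Calabi's theorem on the isometries of an extremal metric, and the implicit function theorem on the fixed manifold $\X_0$.

\subsection{Strategy of the proof}

Following Blum--Xu and Hattori, the two models define a filtration of the section ring of $(\X_0,\cL_0)$.
As in \cite{Fre25}, we twist it to be orthogonal to the torus.
Its total weight in degree $k$ is then $w(k)=b_1k^n+O(k^{n-1})$, and the difference of CM degrees is a positive multiple of $-b_1$.
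If no section has positive weight, then $b_1\le0$, and a dimension count settles the case of equality.

Suppose that some section $s$ has positive weight.
An invariant K\"ahler metric $\omega$ turns the weights in degree $k$ into a function $u_k$ on $\X_0$, and the Bergman kernel expansion gives
\begin{equation}\label{eq:intro}
 b_1\le \frac12\int u_k\scal(\omega)\,\frac{\omega^n}{n!}+o(1).
\end{equation}
Hamiltonians of the torus contribute nothing to the right-hand side.
The main observation is that $u_k$ has a positive lower bound near the maximum of $|s|$, on an open set $U$ that stays fixed when $\omega$ is perturbed.
We choose $\omega$ whose scalar curvature is a Hamiltonian minus a small bump function supported in $U$, and read off $b_1<0$.

The inequality \eqref{eq:intro} adapts the argument of \cite{Don05}.
Deducing strict stability from a perturbation is the strategy of \cite{Sto09}, where it is attributed to Donaldson and Sz\'ekelyhidi; Remark 1.7 there raises the possibility of perturbing the equation.
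Our perturbation is an instance of the method of LeBrun--Simanca \cite{LS93}.
The lower bound on $U$ is a simple case of the behavior of partial Bergman kernels away from their forbidden region \cite{Ber07,RS17,CM17}.
Such kernels were applied to toric stability in \cite{PS14}, and Finski \cite{Fin24} identified the limit of $u_k$ with the speed of a geodesic ray.
We prove directly the little that we need.

\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes conventions, constructs $\xi$ and states the Bergman kernel expansion.
Section \ref{sec:stab} treats filtrations with a positive weight.
Section \ref{sec:main} treats the remaining case and proves Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Models and CM degrees}\label{subsec:models}

The variety $X$ is normal, projective and geometrically integral of dimension $n\ge1$, and $L$ is an ample $\Q$-line bundle.
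A \emph{model} $(\X,\cL)$ is a normal integral scheme, flat and projective over $R$, with an ample $\Q$-line bundle and an identification of its generic fiber with $(X,L)$.
It is \emph{$T$-equivariant} if the action extends to the split torus over $R$.
Two models are \emph{isomorphic} if the identity of $X$ extends to an isomorphism matching the polarizations up to a multiple of the special fiber, which is a principal divisor.
The \emph{twist} $(\X_\beta,\cL_\beta)$ by a one-parameter subgroup $\beta$ is obtained by composing the identification with $\beta(t)$.

Fix models as in Theorem \ref{thm:main}, and write $(Y,H)=(\X_0,\cL_0)$ and
\[
 V_k=H^0(\X,k\cL),\qquad V_k'=H^0(\X',k\cL'),\qquad S_k=H^0(Y,kH).
\]
The theorem is unaffected by scaling the polarizations.
We may therefore assume that $\cL$ and $\cL'$ are very ample, compatibly linearized line bundles, that their section rings are generated in degree one, and that $S_k=V_k/tV_k$ for all $k$.
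Write $\dim S_k=a_0k^n+a_1k^{n-1}+O(k^{n-2})$.

From now on, $T$ denotes the torus of all lifts to $L$, so that it contains the scalars and acts faithfully on $H^0(X,L)$.
This is harmless: twisting by scalars only adds a multiple of $\X_0$ to $\cL$, which changes neither the isomorphism class nor the CM degree.
We use the same letter for the specialization of $T$ to $(Y,H)$.
Let $N_\Z$ be its lattice of one-parameter subgroups, with associated vector spaces $N_\Q$ and $N_\R$.
The torus acts on sections by pullback, and $\mathbf 1\in N_\Z$ denotes the scalar subgroup having weight $k$ in degree $k$.

Both $V_k$ and $V_k'$ are lattices in $H^0(X,kL)$, and each is the sum of its weight spaces.
By the theory of elementary divisors, $V_k$ has a basis of vectors $e_i$ of $T$-weights $\alpha_i$ such that
\begin{equation}\label{eq:basis}
 V_k'=\bigoplus_i R\,t^{-\lambda_i}e_i,\qquad \lambda_i\in\Z.
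\end{equation}
We suppress the dependence on $k$.
Generation in degree one gives $\lambda_i=O(k)$ and $\alpha_i=O(k)$.
The lattice of $(\X_\beta,\cL_\beta)$ has basis $t^{-\langle\alpha_i,\beta\rangle}e_i$, so the degree of $\det V_k'$ relative to its determinant is
\[
 \sum_i\big(\lambda_i-\langle\alpha_i,\beta\rangle\big)=b_0(\beta)k^{n+1}+b_1(\beta)k^n+O(k^{n-1}).
\]
The definition of the CM line bundle through the Knudsen--Mumford expansion of these determinants reads
\begin{equation}\label{eq:CM}
 \CM(\X',\cL')-\CM(\X_\beta,\cL_\beta)=\frac{a_1b_0(\beta)-a_0b_1(\beta)}{a_0^2}.
\end{equation}
The sign is that of the usual degree for families over a projective curve.
The right-hand side is affine in $\beta$, and defines the left-hand side for $\beta\in N_\Q$.
This is the quantity estimated in \cite[Section 4.3]{Fre25}.

\begin{lemma}\label{lem:xi}
There is a unique $\xi\in N_\R$ such that
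\begin{equation}\label{eq:xi}
 \sum_i\big(\lambda_i-\langle\alpha_i,\xi\rangle\big)\langle\alpha_i,\zeta\rangle=o(k^{n+2})\qquad\text{for all }\zeta\in N_\R,
\end{equation}
and it is rational.
\end{lemma}

\begin{proof}
Let $p$ be a polynomial over $\Q$ on the weight lattice.
We claim that $\sum_ip(\alpha_i)$ and $\sum_i\lambda_ip(\alpha_i)$ are polynomials in $k$ over $\Q$ for large $k$.

Let $E$ be a finitely generated module, graded by degree and weight, over a complex polynomial ring whose variables have degree one and weights $\gamma_j$.
The Hilbert series $\sum\dim E_{k,\alpha}\,x^kz^\alpha$ is an integral Laurent polynomial divided by $\prod_j(1-xz^{\gamma_j})$.
Applying $p(z\partial_z)$ and setting $z=1$ shows that $\sum_\alpha p(\alpha)\dim E_{k,\alpha}$ is eventually a polynomial over $\Q$.
Taking $E=\bigoplus_k S_k$ handles the first sum.

For the second, we use a telescoping device familiar from multiplicity theory.
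Replacing $V_k'$ by $t^{ck}V_k'$, which subtracts $ck$ from each $\lambda_i$, we may assume that $V_1'\subset V_1$.
The module
\[
 M=\bigoplus_{a,b\ge0}V_{a+1}V_b'\big/V_aV_{b+1}',
\]
graded by $a+b+1$, is generated over $\Sym_R(V_1\oplus V_1')$ by $V_1/V_1'$, and hence is killed by a power of $t$.
Its summands in degree $k$ are the successive quotients of a chain from $V_k'$ to $V_k$.
Thus $E=\bigoplus_jt^jM/t^{j+1}M$ is a module as above with $\dim E_{k,\alpha}=-\sum_{\alpha_i=\alpha}\lambda_i$, proving the claim.

Taking coefficients of $k^{n+2}$ turns \eqref{eq:xi} into a linear system over $\Q$.
Its matrix is that of the quadratic form $\zeta\mapsto\lim k^{-n-2}\sum_i\langle\alpha_i,\zeta\rangle^2$, so it remains to see that this form is definite.
Given $\zeta\ne0$, choose $0\ne\sigma\in S_1$ of weight $\alpha$ with $\langle\alpha,\zeta\rangle\neq0$.
For a fixed large $q$ and all $l$, each weight $\alpha'$ of $\sigma^{ql}S_l$ has $|\langle\alpha',\zeta\rangle|\ge l$.
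In degree $k=(q+1)l$ the sum of squares is therefore at least $l^2\dim S_l$, and the limit is positive.
\end{proof}

\subsection{Invariant filtrations}

\begin{definition}\label{def:filtration}
A \emph{$T$-invariant filtration} $\F$ of $(Y,H)$ consists of subspaces $\F^\nu S_k\subset S_k$, for $\nu\in\R$ and $k\ge1$, such that
\begin{enumerate}[(i)]
\item each $S_k$ has a basis of vectors $s_i$ of $T$-weights $\alpha_i$, together with real numbers $\nu_i$, such that $\F^\nu S_k=\operatorname{span}\{s_i\mid\nu_i\ge\nu\}$;
\item $\F^\nu S_k\cdot\F^{\nu'}S_l\subset\F^{\nu+\nu'}S_{k+l}$;
\item $|\nu_i|\le Ck$ for a constant $C$.
\end{enumerate}
We call such a basis \emph{adapted}, call the $\nu_i$ the \emph{weights of $\F$}, and put $w(k)=\sum_i\nu_i$.
We say that $\F$ is \emph{orthogonal to $T$} if $\sum_i\nu_i\langle\alpha_i,\zeta\rangle=o(k^{n+2})$ for all $\zeta\in N_\R$.
\end{definition}

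The pairs $(\nu_i,\alpha_i)$ do not depend on the adapted basis, up to order.
Taking $\zeta=\mathbf 1$ shows that orthogonality implies $w(k)=o(k^{n+1})$.

\subsection{Bergman kernels and Hamiltonians}

Write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$.
Let $h$ be a smooth Hermitian metric on $H$ with positive curvature $\omega\in c_1(H)$, and put $dV=\omega^n/n!$.
The scalar curvature $\scal(\omega)$ is the trace of the Ricci form, normalized to lie in $c_1(Y)$.

A smooth volume form $\Omega$ gives an $L^2$-inner product on $S_k$.
For an orthonormal basis $(s_i)$ of a subspace $W\subset S_k$, Cauchy--Schwarz gives
\begin{equation}\label{eq:sup}
 \sum_i|s_i(x)|_h^2=\sup_{0\ne s\in W}\frac{|s(x)|^2_h}{\int_Y|s|_h^2\,\Omega}.
\end{equation}
For $W=S_k$, this function is the \emph{Bergman kernel} $\rho_k(h,\Omega)$.
We abbreviate $\rho_k=\rho_k(h,dV)$.

\begin{theorem}[{Tian, Catlin, Zelditch, Lu; see \cite[Section 4.1]{MM07}}]\label{thm:bergman}
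As $k\to\infty$, we have $k^{-n}\rho_k(h,\Omega)\to dV/\Omega$ uniformly, and
\[
 k^{-n}\rho_k=1+\frac{\scal(\omega)}{2k}+O(k^{-2})\qquad\text{in }C^2(Y).
\]
\end{theorem}

Let $T_c$ be the maximal compact subgroup of $T$.
Metrics, functions and open sets are called \emph{invariant} if they are $T_c$-invariant.
Suppose that $h$ is invariant, with Chern connection $\nabla$.
Each $\zeta\in N_\R$ acts infinitesimally on $S_k$ as $\nabla_{v_\zeta}+k\theta_\zeta$, where $v_\zeta$ is a holomorphic vector field and $\theta_\zeta=\theta_\zeta(h)$ is a real function, the \emph{Hamiltonian}.
We have $\theta_{\mathbf 1}=1$, and $\theta_\zeta(he^{-\varphi})=\theta_\zeta(h)+v_\zeta(\varphi)$ for invariant $\varphi$.

If $s\in S_k$ has $T$-weight $\alpha$, then $v_\zeta(|s|_h^2)=(\langle\alpha,\zeta\rangle-k\theta_\zeta)|s|_h^2$.
When $\int_Y|s|_h^2\,dV=1$, integration by parts gives
\begin{equation}\label{eq:ham}
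 \int_Y\theta_\zeta|s|_h^2\,dV=\frac{\langle\alpha,\zeta\rangle}{k}+O(k^{-1}),
\end{equation}
with error at most $k^{-1}\sup|\operatorname{div}v_\zeta|$.

\section{Relative stability of extremal manifolds}\label{sec:stab}

Recall that $H$ is very ample, $c_1(H)$ contains an extremal metric, and $T$ is a maximal torus of $\Aut(Y,H)$.
Throughout this section, $\F$ is a $T$-invariant filtration orthogonal to $T$.
We prove the following.

\begin{theorem}\label{thm:stab}
If $\F$ has a positive weight in some degree, then
\[
 \liminf_{k\to\infty}k^{-n}w(k)<0.
\]
\end{theorem}

Let $h$ be any invariant metric on $H$ with positive curvature $\omega$.
The $T$-weight spaces of $S_k$ are orthogonal in $L^2(h,dV)$, so Gram--Schmidt produces an orthonormal adapted basis $(s_i)$.
Define
\[
 u_k=u_k(h)=\frac1{k\rho_k}\sum_i\nu_i|s_i|_h^2,
\]
and note that $|u_k|\le C$.

\subsection{An upper bound for the total weight}

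The Fubini--Study metric $h^k/\rho_k$ on $kH$ has curvature $k\omega_k$, where
\begin{equation}\label{eq:FS}
 \omega_k=\omega+k^{-1}dd^c\log\rho_k=\omega+O(k^{-2})
\end{equation}
by Theorem \ref{thm:bergman}.
The next lemma is a form of the moment--weight inequality for Chow points used in \cite{Don05}.
We prove it by comparing two traces, as in Szeg\H{o}-type limit theorems.

\begin{lemma}\label{lem:chow}
For every $k$, we have $\int_Yu_k\,\omega_k^n\le0$.
\end{lemma}

\begin{proof}
Fix $k$ and let $m\to\infty$.
In this proof, norms are taken with respect to $h^k/\rho_k$ and $\Omega=(k\omega_k)^n/n!$, so that $\sum_i|s_i|^2=1$.
For each ordered tuple $I=(i_1,\dots,i_m)$, put $s_I=s_{i_1}\cdots s_{i_m}$ and $\nu_I=\nu_{i_1}+\dots+\nu_{i_m}$.
Then
\[
 s_I\in\F^{\nu_I}S_{km},\qquad \sum_I|s_I|^2=1,\qquad\sum_I\nu_I|s_I|^2=mk\,u_k.
\]
The Hermitian operator $Q=m^n\sum_I\langle\,\cdot\,,s_I\rangle s_I$ on $S_{km}$ satisfies
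\[
 \tr Q=m^n\int_Y\Omega,\qquad \tr Q^2=m^{2n}\int_Y\int_YP(x,y)^m\,\Omega(y)\,\Omega(x),
\]
where $P(x,y)=|\sum_is_i(x)\otimes\overline{s_i(y)}|^2$.
Since the $s_i$ embed $Y$ in projective space, $P<1$ off the diagonal.
In coordinates $z$ centered at $x$ with $k\omega_k=\frac{\sqrt{-1}}2\sum dz_j\wedge d\bar z_j$ at $x$, we have $P(x,z)=1-\pi|z|^2+O(|z|^3)$.
Laplace's method gives $m^n\int_YP(x,\cdot)^m\,\Omega\to1$ uniformly in $x$.
Hence $\tr Q^2$, $\tr Q$ and $\dim S_{km}$ all equal $a_0(km)^n+o(m^n)$, and so
\[
 \tr\big((Q-1)^2\big)=o(m^n).
\]

Let $A$ be the operator on $S_{km}$ that is diagonal in an orthonormal adapted basis, with the weights of $\F$ as eigenvalues.
Then $\tr A=w(km)=o(m^{n+1})$, $\tr A^2=O(m^{n+2})$ and $\langle As_I,s_I\rangle\ge\nu_I\|s_I\|^2$.
Applying Cauchy--Schwarz to the last trace below, we obtain
\[
 m^{n+1}k\int_Yu_k\,\Omega\le\tr(AQ)=\tr A+\tr\big(A(Q-1)\big)=o(m^{n+1}).\qedhere
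\]
\end{proof}

\begin{proposition}\label{prop:bound}
If $\scal(\omega)=\theta_\zeta-f$ for some $\zeta\in N_\R$, then
\[
 k^{-n}w(k)\le-\frac12\int_Yfu_k\,dV+o(1).
\]
\end{proposition}

\begin{proof}
We have $w(k)=k\int_Yu_k\rho_k\,dV$, so Theorem \ref{thm:bergman} gives
\[
 k^{-n}w(k)=k\int_Yu_k\,dV+\frac12\int_Yu_k(\theta_\zeta-f)\,dV+O(k^{-1}).
\]
The first term is at most $O(k^{-1})$, by Lemma \ref{lem:chow} and \eqref{eq:FS}.
By Theorem \ref{thm:bergman} and \eqref{eq:ham},
\begin{align*}
 \int_Yu_k\theta_\zeta\,dV&=k^{-n-1}\sum_i\nu_i\int_Y\theta_\zeta|s_i|_h^2\,dV+O(k^{-1})\\
 &=k^{-n-2}\sum_i\nu_i\langle\alpha_i,\zeta\rangle+O(k^{-1}),
\end{align*}
which tends to zero because $\F$ is orthogonal to $T$.
\end{proof}

\subsection{Finding a region of positive weight}

Fix an invariant metric $h_0$ on $H$ with positive curvature $\omega_0$.

\begin{proposition}\label{prop:region}
Suppose that $\F$ has a positive weight.
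There are an integer $q\ge1$ and a nonempty invariant open set $U\subset Y$ with the following property.
For every smooth invariant $\varphi$ that is small enough in $C^2$, the metric $h=h_0e^{-\varphi}$ satisfies
\[
 \liminf_{l\to\infty}\ \inf_Uu_{(q+1)l}(h)\ge\frac1{q+1}.
\]
\end{proposition}

\begin{proof}
Take a high power of an adapted basis vector with $\nu_i>0$.
This gives a nonzero $T$-weight vector $s\in\F^{C+1}S_q$ for some $q$.
Since $S_l=\F^{-Cl}S_l$, we have
\begin{equation}\label{eq:inclusion}
 s^lS_l\subset\F^lS_k,\qquad k=(q+1)l.
\end{equation}
Scale $s$ so that the invariant function $G=-\log|s|_{h_0}^2$ has minimum zero.
Away from the zeros of $s$, it is smooth with $dd^cG=q\omega_0$.

We first truncate $G$ without losing much curvature.
As $G\ge0$, Taylor's formula bounds $|dG|^2$ by a multiple of $G$ on the compact set $\{G\le1\}$.
Thus $dG\wedge d^cG\le BG\omega_0$ there, for some $B>0$.
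Choose a smooth $\kappa:\R\to[0,1]$ with $\kappa=1$ near $-\infty$, $\kappa=0$ on $[0,\infty)$ and $|\kappa'|\le1/(2B)$, and set
\[
 \psi=\int_0^G\kappa(\log y)\,dy.
\]
Then $\psi\le G$, with equality on $U=\{G<\varepsilon\}$ for some $\varepsilon>0$.
Also $\psi$ is constant on $\{G\ge1\}$, so it is smooth on $Y$.
On $\{0<G\le1\}$ we have
\[
 dd^c\psi=\kappa(\log G)\,q\omega_0+\kappa'(\log G)\,\frac{dG\wedge d^cG}{G}\ge-\frac12\omega_0,
\]
and this lower bound is clear elsewhere.

For $\varphi$ small in $C^2$, the metric $g=h_0e^{-\psi-(q+1)\varphi}$ on $H$ therefore has positive curvature, which equals $(q+1)\omega$ on $U$.
For $\sigma\in S_l$ we have $|s^l\sigma|_h\le|\sigma|_g$ on $Y$, with equality on $U$.
Combining \eqref{eq:sup}, \eqref{eq:inclusion} and Theorem \ref{thm:bergman} for $(g,dV)$, we find uniformly for $x\in U$ that
\begin{align*}
 \sum_{\nu_i\ge l}|s_i(x)|_h^2
 &\ge\sup_{0\ne\sigma\in S_l}\frac{|s^l\sigma|_h^2(x)}{\int_Y|s^l\sigma|_h^2\,dV}\\
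 &\ge\rho_l(g,dV)(x)=(1+o(1))\,l^n(q+1)^n.
\end{align*}
The sum over all $i$ is $\rho_k(x)=(1+o(1))k^n$.
So the indices with $\nu_i/k\ge1/(q+1)$ carry a proportion $1-o(1)$ of $\rho_k(x)$.
The others have $\nu_i/k\ge-C$, and the result follows.
\end{proof}

\subsection{Perturbing the scalar curvature}

By a theorem of Calabi \cite{Cal85}, the connected isometry group of an extremal metric is a maximal compact subgroup of $\Aut^0(Y)$.
Since maximal compact subgroups are conjugate, $c_1(H)$ contains an invariant extremal metric.
We take this to be $\omega_0$, the curvature of an invariant metric $h_0$.

\begin{lemma}\label{lem:perturb}
Let $\chi$ be a smooth invariant real function.
For small $\delta$, there are a smooth invariant $\varphi_\delta$ and $\zeta_\delta\in N_\R$ such that
\[
 \scal(\omega_0+dd^c\varphi_\delta)=\theta_{\zeta_\delta}(h_0e^{-\varphi_\delta})-\delta\chi,
\]
and $\varphi_\delta\to0$ in $C^2$ as $\delta\to0$.
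\end{lemma}

\begin{proof}
Let $\mathcal D=\bar\partial\operatorname{grad}^{1,0}$, taken with respect to $\omega_0$.
The Lichnerowicz operator $\mathcal D^*\mathcal D$ is self-adjoint and elliptic of order four.
An invariant real function in its kernel is the Hamiltonian of a holomorphic unitary flow on $(H,h_0)$ commuting with $T_c$.
The closure of the group generated by this flow and $T_c$ is a compact torus, which equals $T_c$ by maximality.
The invariant real kernel therefore consists exactly of the functions $\theta_\zeta(h_0)$.
In particular, extremality gives $\scal(\omega_0)=\theta_\eta(h_0)$ for some $\eta\in N_\R$.

Near $(0,\eta)$, consider the smooth map
\begin{gather*}
 \Phi:C^{4,1/2}(Y)^{T_c}\times N_\R\to C^{0,1/2}(Y)^{T_c},\\
 \Phi(\varphi,\zeta)=\scal(\omega_0+dd^c\varphi)-\theta_\zeta(h_0)-v_\zeta(\varphi),
\end{gather*}
which vanishes at $(0,\eta)$.
By the standard variation formula \cite[Section 4.1]{Sze14}, the linearization of the scalar curvature on invariant functions is $\varphi\mapsto-c\,\mathcal D^*\mathcal D\varphi+v_\eta(\varphi)$, where $c>0$ is a normalizing constant.
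The derivative of $\Phi$ at $(0,\eta)$ is thus
\[
 (\varphi,\zeta)\mapsto-c\,\mathcal D^*\mathcal D\varphi-\theta_\zeta(h_0).
\]
It has finite-dimensional kernel, and is surjective by the Fredholm alternative.
The implicit function theorem gives solutions of $\Phi=-\delta\chi$ tending to $(0,\eta)$, and they are smooth by elliptic regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Take $q$ and $U$ from Proposition \ref{prop:region}, and a nonzero smooth invariant function $\chi\ge0$ supported in $U$.
Fix $\delta>0$ so small that the proposition applies to the metric $h=h_0e^{-\varphi_\delta}$ of Lemma \ref{lem:perturb}.
As $k\to\infty$ through multiples of $q+1$, Proposition \ref{prop:bound} gives
\[
 k^{-n}w(k)\le-\frac\delta2\int_Y\chi u_k\,dV+o(1)\le-\frac{\delta}{2(q+1)}\int_Y\chi\,dV+o(1).\qedhere
\]
\end{proof}

\section{Main results}\label{sec:main}

\subsection{From models to filtrations}

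We return to the two models, and let $\xi$ be as in Lemma \ref{lem:xi}.
For $\lambda\in\Z$, let $\mathcal G^\lambda S_k$ be the image of $V_k\cap t^\lambda V_k'$ in $S_k$.
This is the filtration of \cite{BX19,Hat24}.
It is multiplicative because both systems of lattices are.
By \eqref{eq:basis}, $\mathcal G^\lambda S_k$ is spanned by the restrictions $e_i|_Y$ with $\lambda_i\ge\lambda$.

Twist it, one $T$-weight space at a time, by setting
\[
 \F^\nu S_k=\bigoplus_\alpha\big(\mathcal G^{\lceil\nu+\langle\alpha,\xi\rangle\rceil}S_k\big)_\alpha.
\]
Since $T$-weights add under multiplication, $\F$ is a $T$-invariant filtration.
It has adapted basis $(e_i|_Y)$ and weights
\[
 \nu_i=\lambda_i-\langle\alpha_i,\xi\rangle,
\]
so it is orthogonal to $T$ by \eqref{eq:xi}.
In particular $b_0(\xi)=0$, and \eqref{eq:CM} becomes
\begin{equation}\label{eq:CMw}
 \CM(\X',\cL')-\CM(\X_\xi,\cL_\xi)=-\frac1{a_0}\lim_{k\to\infty}k^{-n}w(k).
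\end{equation}

\subsection{The case of equality}

\begin{proposition}\label{prop:equality}
Suppose that $\F$ has no positive weight and that $w(k)=o(k^n)$.
Then $\xi\in N_\Z$ and $(\X_\xi,\cL_\xi)\cong(\X',\cL')$.
\end{proposition}

\begin{proof}
Since the $\lambda_i$ are integers,
\[
 D_k:=\sum_i\dist(\langle\alpha_i,\xi\rangle,\Z)\le\sum_i|\nu_i|=-w(k)=o(k^n).
\]
Let $\alpha$ be a $T$-weight of $S_1$.
Multiplication by a section of that weight embeds $S_k$ in $S_{k+1}$ and shifts $T$-weights by $\alpha$.
The triangle inequality gives
\[
 \dist(\langle\alpha,\xi\rangle,\Z)\cdot\dim S_k\le D_k+D_{k+1}=o(k^n),
\]
so $\langle\alpha,\xi\rangle\in\Z$.
The $T$-weights of $S_1$ are those of the faithful representation $H^0(X,L)$, so they generate the weight lattice.
Hence $\xi\in N_\Z$.

Replace $(\X,\cL)$ by its twist by $\xi$.
Then $\lambda_i=\nu_i\le0$, so $V_k'\subset V_k$, and the image of $V_k'$ in $S_k$ has codimension at most $-w(k)=o(k^n)$.
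Suppose that all sections in $V_1'\subset H^0(\X,\cL)$ vanish at a closed point $p\in Y$.
By generation in degree one, the image of $V_k'$ then vanishes to order at least $k$ at $p$.
As $H$ is very ample, this imposes $\binom{n+k-1}{n}\ge k^n/n!$ independent conditions on $S_k$, a contradiction.

The base locus of $V_1'$ thus misses the special fiber, and is empty by properness.
So $V_1'$ defines a morphism $f:\X\to\X'\subset\mathbb P(V_1')$ that extends the identity of $X$ and satisfies $f^*\cL'=\cL$.
It is birational, and it is finite because $\cL$ is ample.
Since $\X'$ is normal, $f$ is an isomorphism.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\F$ has a positive weight, then the difference \eqref{eq:CMw} is positive by Theorem \ref{thm:stab}.
Otherwise $w(k)\le0$, so the difference is non-negative.
If it vanishes, Proposition \ref{prop:equality} shows that $(\X',\cL')$ is isomorphic to the twist by the one-parameter subgroup $\beta=\xi$.

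Conversely, suppose that $(\X',\cL')\cong(\X_\beta,\cL_\beta)$ with $\beta\in N_\Z$.
Then $\lambda_i=\langle\alpha_i,\beta\rangle+ck$ for a constant $c$.
The uniqueness in Lemma \ref{lem:xi} gives $\xi=\beta+c\mathbf 1$, so all $\nu_i$ vanish and \eqref{eq:CMw} is zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By \eqref{eq:CM}, $\CM(\X_\xi,\cL_\xi)-\CM(\X,\cL)$ is the Futaki invariant of $\xi$ on $(Y,H)$, in the algebraic form of \cite{Don02}.
It vanishes when $c_1(H)$ contains a cscK metric \cite{Fut83}.
\end{proof}

\begin{example}
The inequality can be strict even when $\F$ has no positive weight.
Let $(\X,\cL)=(\mathbb P^1_R,\mathcal O(2))$, with the torus scaling an affine coordinate $z$.
Let $\X'$ be the normal conic $\{x_1^2=tx_0x_2\}\subset\mathbb P^2_R$, identified with $\mathbb P^1$ over $K$ by $[1:tz:tz^2]$.
For the basis $z^j$, $0\le j\le2k$, we find $\lambda_j=-\lceil j/2\rceil$ and $\langle\alpha_j,\xi\rangle=-j/2$.
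Thus $\nu_j$ is $0$ for even $j$ and $-1/2$ for odd $j$, and \eqref{eq:CMw} equals $1/4$.

Here the weights are bounded, so the reduced $L^2$-norm vanishes, although $\X'_0$ is a double line and $\X'$ is not a twist of $\X$.
The norm criterion of \cite[Proposition 4.6]{Fre25} therefore misses this case, which Proposition \ref{prop:equality} covers.
\end{example}

\begin{thebibliography}{Wan12}

\bibitem[APS11]{APS11} C. Arezzo, F. Pacard and M. Singer, \emph{Extremal metrics on blowups}, Duke Math. J. 157 (2011), 1--51.

\bibitem[Ber07]{Ber07} R. Berman, \emph{Bergman kernels and equilibrium measures for ample line bundles}, arXiv:0704.1640.

\bibitem[BX19]{BX19} H. Blum and C. Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. 190 (2019), 609--656.

\bibitem[Cal85]{Cal85} E. Calabi, \emph{Extremal K\"ahler metrics II}, in: Differential Geometry and Complex Analysis, Springer, 1985, 95--114.

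\bibitem[CM17]{CM17} D. Coman and G. Marinescu, \emph{On the first order asymptotics of partial Bergman kernels}, arXiv:1601.00241.

\bibitem[Don02]{Don02} S. K. Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. 62 (2002), 289--349.

\bibitem[Don05]{Don05} S. K. Donaldson, \emph{Lower bounds on the Calabi functional}, J. Differential Geom. 70 (2005), 453--472.

\bibitem[Fin24]{Fin24} S. Finski, \emph{Toeplitz operators, submultiplicative filtrations and weighted Bergman kernels}, arXiv:2411.05566.

\bibitem[Fre25]{Fre25} G. Frey, \emph{Equivariant CM minimization for extremal manifolds}, arXiv:2506.10679.

\bibitem[Fre26]{Fre26} G. Frey, \emph{A lower bound on the Calabi functional for a degeneration of polarized varieties}, arXiv:2604.14040.

\bibitem[Fut83]{Fut83} A. Futaki, \emph{An obstruction to the existence of Einstein K\"ahler metrics}, Invent. Math. 73 (1983), 437--443.

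\bibitem[Hat24]{Hat24} M. Hattori, \emph{Minimizing CM degree and specially K-stable varieties}, arXiv:2211.03108.

\bibitem[LS93]{LS93} C. LeBrun and S. R. Simanca, \emph{On the K\"ahler classes of extremal metrics}, in: Geometry and Global Analysis (Sendai, 1993), 255--271.

\bibitem[MM07]{MM07} X. Ma and G. Marinescu, \emph{Holomorphic Morse Inequalities and Bergman Kernels}, Progr. Math. 254, Birkh\"auser, 2007.

\bibitem[Oda13]{Oda13} Y. Odaka, \emph{On the moduli of K\"ahler--Einstein Fano manifolds}, arXiv:1211.4833.

\bibitem[PS14]{PS14} F. T. Pokorny and M. Singer, \emph{Toric partial density functions and stability of toric varieties}, arXiv:1111.5259.

\bibitem[RS17]{RS17} J. Ross and M. Singer, \emph{Asymptotics of partial density functions for divisors}, arXiv:1312.1145.

\bibitem[Sey17]{Sey17} R. Seyyedali, \emph{Relative Chow stability and extremal metrics}, Adv. Math. 316 (2017), 770--805.

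\bibitem[Sto09]{Sto09} J. Stoppa, \emph{K-stability of constant scalar curvature K\"ahler manifolds}, Adv. Math. 221 (2009), 1397--1408; arXiv:0803.4095.

\bibitem[SS11]{SS11} J. Stoppa and G. Sz\'ekelyhidi, \emph{Relative K-stability of extremal metrics}, J. Eur. Math. Soc. 13 (2011), 899--909.

\bibitem[Sz\'e14]{Sze14} G. Sz\'ekelyhidi, \emph{An Introduction to Extremal K\"ahler Metrics}, Grad. Stud. Math. 152, Amer. Math. Soc., 2014.

\bibitem[Sz\'e15]{Sze15} G. Sz\'ekelyhidi, \emph{Filtrations and test-configurations}, with an appendix by S. Boucksom, Math. Ann. 362 (2015), 451--484.

\bibitem[Wan12]{Wan12} X. Wang, \emph{Height and GIT weight}, Math. Res. Lett. 19 (2012), 909--926.

\bibitem[WX14]{WX14} X. Wang and C. Xu, \emph{Nonexistence of asymptotic GIT compactification}, Duke Math. J. 163 (2014), 2217--2241.

\end{thebibliography}

\end{document}
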